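\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Tangent cones to Brill-Noether loci]{Tangent cones to Brill-Noether loci via a monomial linear section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Casalaina-Martin and Teixidor i Bigas on the tangent cones to the locus of stable vector bundles with a section on a smooth curve. In rank one this is the Riemann-Kempf singularity theorem. The argument rests on a linear section of the cone that is a union of coordinate subspaces, and it uses no results on determinantal ideals.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 2$, and write $\mathscr U(r,d)$ for the smooth variety parameterizing stable bundles on $C$ of rank $r$ and degree $d$. The Brill-Noether loci
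$$
B^k_{r,d}=\{E\in \mathscr U(r,d): h^0(E)\ge k\}
$$
carry a determinantal scheme structure. With $\chi=d+r(1-g)$, their expected dimension is
$$
\rho(g,k,\mathscr U(r,d))=\dim \mathscr U(r,d)-k(k-\chi).
$$

Our subject is the tangent cone $C_EB^1_{r,d}$. For line bundles of degree $g-1$, Riemann found that the multiplicity at $E$ is $h^0(E)$. Kempf \cite{kt} described the cone for line bundles of any degree $d\le g-1$, and Laszlo \cite{l} carried Riemann's formula over to stable bundles of slope $g-1$. Casalaina-Martin and Teixidor i Bigas \cite{ct} proved the following common generalization.

\begin{teo}\label{main}
Assume $0\le \rho(g,1,\mathscr U(r,d))<\dim \mathscr U(r,d)$, and let $E\in B^1_{r,d}$. Then the cone $C_EB^1_{r,d}\subseteq H^1(E^\vee\otimes E)$ is reduced, Cohen-Macaulay and normal. If $(s_i)$ and $(t_j)$ are bases of $H^0(E)$ and $H^0(K_C\otimes E^\vee)$, its ideal is generated by the $h^0(E)\times h^0(E)$ minors of the $h^0(E)\times h^1(E)$ matrix $(s_i\otimes t_j)$, whose entries lie in $H^0(K_C\otimes E\otimes E^\vee)=H^1(E^\vee\otimes E)^\vee$. Finally,
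$$
\operatorname{mult}_EB^1_{r,d}=\binom{h^1(E)}{h^0(E)-1}.
$$
\end{teo}

The proof in \cite{ct} resolves $B^1_{r,d}$ by a moduli space of coherent systems and computes the normal bundle of a fiber. It then applies Kempf's method in the form given in \cite{acgh}, which depends on the theory of determinantal varieties. Hitching, Hoff and Newstead \cite{hhn} treat twisted loci in the same way. One can instead study the matrix of linear forms through Eisenbud's theory of $1$-generic matrices \cite{e} and the Eagon-Northcott complex \cite{en}; the survey of Budur and Doan \cite{bd} explains the connection with $1$-generic matrices. Finer local models are known when the Petri map is injective \cite{b}, and for line bundles on hyperelliptic curves \cite{bd2}.

The proof given here needs no coherent systems, no free resolutions, no intersection theory, and no theorem on determinantal ideals. Put $a=h^0(E)$ and $b=h^1(E)$. Evaluating sections at $b$ general points of $C$ produces a $b$-dimensional subspace of $H^1(E^\vee\otimes E)$ on which the minors become the squarefree monomials of degree $a$. These cut out $\binom b{a-1}$ coordinate subspaces. From the monomials we see that the ring defined by the minors has \emph{at most} $\binom b{a-1}$ generators over a polynomial subring. From the subspaces we see that its reduction has rank \emph{at least} $\binom b{a-1}$. So the ring is reduced and is free of this rank, which gives reducedness, the Cohen-Macaulay property and the multiplicity at once. Normality follows from a dimension count.

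Several ingredients have earlier sources. The incidence variety of Lemma \ref{lemdim} is the one used in \cite{kt,e}. Deformations supported at general points are used to compute multiplicities of theta divisors in \cite{cmf,ct}. Conca, De Negri and Gorla \cite[\S 1]{cdg} specialize the maximal minors of a matrix of indeterminates to squarefree monomials, and combine this with the Eagon-Northcott complex to study Gr\"obner bases. Comparing the number of generators with the rank is a standard test for freeness. What appears to be new is the use of that specialization as a linear section of the tangent cone, supplying both bounds.

Section \ref{secpre} recalls the local equations, and Section \ref{secmain} proves Theorem \ref{main}. The paper \cite{ct} also contains a conditional statement for $B^k_{r,d}$ with $k>1$. For completeness we prove it in Section \ref{seck}; there, and only there, we quote the classical theorems on generic matrices.

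\section{Preliminaries}\label{secpre}

\subsection{Tangent cones and multiplicity}
Let $(R,\mathfrak m)$ be the local ring of a smooth variety at a point, with tangent space $T$. The tangent cone to the subscheme defined by an ideal of $R$ is the subscheme of $T$ defined by the initial forms of the elements of that ideal. An inclusion of subschemes gives an inclusion of tangent cones, and the tangent cone to a smooth subscheme is its tangent space. If the Hilbert series of the cone is $h(t)/(1-t)^m$ with $h(1)\ne0$, the multiplicity is $h(1)$. These notions are unchanged by \'etale maps.

Besides Nakayama's lemma and basic dimension theory, we use two facts from commutative algebra.
\begin{enumerate}
\item If a domain is integral over a polynomial ring $P$, the minimal polynomial over $\operatorname{Frac}P$ of each of its elements has coefficients in $P$ \cite[Theorem 9.2]{mat}.
\item A Cohen-Macaulay scheme that is regular in codimension one is normal (Serre's criterion, \cite[Theorem 23.8]{mat}).
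\end{enumerate}

\subsection{Cup products}
Fix $E\in \mathscr U(r,d)$ and set
$$
A=H^0(E),\qquad B=H^1(E),\qquad T=H^1(E^\vee\otimes E),
$$
of dimensions $a$, $b$ and $n$. For $\alpha\in T$ let $M(\alpha):A\to B$ be cup product with $\alpha$. Serre duality gives $B^\vee=H^0(K_C\otimes E^\vee)$, $T^\vee=H^0(K_C\otimes E\otimes E^\vee)$, and
\begin{equation}\label{eqdual}
\langle M(\alpha)s,t\rangle=\langle\alpha,s\otimes t\rangle
\qquad (s\in A,\ t\in B^\vee).
\end{equation}
Thus $M$ is a $b\times a$ matrix of linear forms on $T$, the transpose of the matrix in Theorem \ref{main}.

Since $C$ is irreducible, a tensor product of nonzero sections is nonzero. So $t\mapsto s\otimes t$ is injective for $s\neq0$, and by \eqref{eqdual}
\begin{equation}\label{eqonto}
T\to B,\quad \alpha\mapsto M(\alpha)s,\quad\text{is surjective for every } s\ne 0 .
\end{equation}
We denote the kernel of this map by $T_s$.

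\subsection{Local equations}\label{seclocal}
We recall the standard description of $B^k_{r,d}$ near $E$, for $1\le k\le a$. Let $(R,\mathfrak m)$ be the local ring at $E$ of an \'etale neighborhood in $\mathscr U(r,d)$ carrying a universal family $\mathscr E$. Its tangent space is $T$. The cohomology of $\mathscr E$ is computed, compatibly with base change, by a map $\gamma:K^0\to K^1$ of finite free $R$-modules \cite[\S 5]{m}. By definition, $B^k_{r,d}$ is cut out by the minors of $\gamma$ of size $\operatorname{rank}K^0-k+1$.

Row and column operations over $R$ bring $\gamma$ to the form $\mathrm{id}\oplus\Phi$, where $\Phi$ has entries in $\mathfrak m$. Reducing modulo $\mathfrak m$, we may identify the source and target of $\Phi$ with $A\otimes R$ and $B\otimes R$. Hence \emph{$B^k_{r,d}$ is defined by the minors of size $a-k+1$ of the $b\times a$ matrix $\Phi$}.

Along a tangent vector $\alpha:R\to\mathbb C[\epsilon]/(\epsilon^2)$, the matrix $\Phi$ becomes $\epsilon\,d\Phi(\alpha)$. Therefore $d\Phi(\alpha)$ is the connecting map $H^0(E)\to H^1(E)$ of the extension $0\to E\to\mathscr E_\alpha\to E\to0$. This extension has class $\alpha$, so its connecting map is cup product with $\alpha$. In other words, \emph{the linear part of $\Phi$ is $M$}.

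\section{Singularities of $B^1_{r,d}$}\label{secmain}

Let $E$ be as in Theorem \ref{main}. The hypothesis on $\rho$ gives $\chi\le0$, so $1\le a\le b$. Put
$$
c=b-a+1,\qquad e=\binom b{a-1}.
$$
Let $S=\operatorname{Sym}T^\vee$, and let $I\subseteq S$ be the ideal of $a\times a$ minors of $M$. Its zero set, with the reduced structure, is
$$
X=\{\alpha\in T:\ker M(\alpha)\ne0\}=\bigcup_{s\ne0}T_s .
$$

\subsection{Bounding the tangent cone}

\begin{lem}\label{lemcone}
There are inclusions of schemes $X\subseteq C_EB^1_{r,d}\subseteq\operatorname{Spec}S/I$.
\end{lem}

\begin{proof}
A maximal minor of $\Phi$ lies in $\mathfrak m^a$, and its class modulo $\mathfrak m^{a+1}$ is the corresponding minor of $M$. This gives the second inclusion.

Let $0\ne s\in A$. By \eqref{eqonto}, the $b$ entries of $\Phi s$ have independent linear parts, so they define a smooth subscheme with tangent space $T_s$. In a basis of $A$ containing $s$, the vector $\Phi s$ is a column of $\Phi$, so this subscheme is contained in $B^1_{r,d}$. Hence $T_s\subseteq C_EB^1_{r,d}$ for all $s\neq 0$. As $X$ is reduced, the first inclusion follows.
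\end{proof}

\subsection{A monomial linear section}

\begin{lem}\label{lemslice}
There is a subspace $T'\subseteq T$ with coordinates $z_1,\dots,z_b$, and a basis of $B$, such that the rows of $M|_{T'}$ are
$$
z_1u_1,\ \dots,\ z_bu_b,
$$
where $u_1,\dots,u_b\in A^\vee$ and any $a$ of the $u_i$ are independent. In particular, the maximal minors of $M|_{T'}$ are nonzero multiples of the monomials $z_J=\prod_{j\in J}z_j$ with $|J|=a$.
\end{lem}

\begin{proof}
Let $Y$ be the total space of the bundle $E^\vee\oplus(K_C\otimes E^\vee)^\vee$, an irreducible variety. For $y=(p,\lambda,\eta)\in Y$, evaluate sections at $p$ and apply $\lambda$, $\eta$ or $\lambda\otimes\eta$. This defines functionals on $A$, $B^\vee$ and $T^\vee$, that is, vectors $u_y\in A^\vee$, $w_y\in B$ and $\tau_y\in T$. By \eqref{eqdual},
$$
M(\tau_y)s=u_y(s)\,w_y .
$$
A nonzero section is nonzero at some point, so the $u_y$ span $A^\vee$ and the $w_y$ span $B$. Hence for general $(y_1,\dots,y_b)\in Y^b$ the $w_{y_i}$ form a basis of $B$, and any $a$ of the $u_i=u_{y_i}$ form a basis of $A^\vee$. Indeed, these are finitely many nonempty open conditions on the irreducible variety $Y^b$. In the basis $(w_{y_i})$, the $i$-th row of $M(\sum z_j\tau_{y_j})$ is $z_iu_i$. So the $\tau_{y_i}$ are independent, and we take $T'$ to be their span.
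\end{proof}

Thus $X\cap T'$ is the union of the $e$ coordinate subspaces of dimension $a-1$ in $T'$.

\begin{lem}\label{lemdim}
The variety $X$ is irreducible of dimension $n-c$, and is smooth in codimension one.
\end{lem}

\begin{proof}
By \eqref{eqonto}, $N=\{([s],\alpha)\in\mathbb PA\times T:\alpha\in T_s\}$ is a vector bundle of rank $n-b$ over the projective space $\mathbb PA$. So $N$ is smooth and irreducible of dimension $n-c$. It maps onto $X$, with fiber $\mathbb P(\ker M(\alpha))$ over $\alpha$.

Let $X^\circ\subseteq X$ be the open set where the kernel is a line. It is not empty, since it contains the points of $T'$ with exactly $a-1$ nonzero coordinates. The rank of $M$ is constant on $X^\circ$, so $\alpha\mapsto(\ker M(\alpha),\alpha)$ is a morphism there, inverse to the projection. Hence $X^\circ$ is smooth of dimension $n-c$. The preimage of $X\setminus X^\circ$ is a proper closed subset of $N$, and its fibers have positive dimension. Therefore $X\setminus X^\circ$ has codimension at least two in $X$.
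\end{proof}

\subsection{Generators and rank}
Choose a $c$-dimensional subspace $L\subseteq T'$ such that any $c$ of the coordinates $z_i$ restrict to a basis of $L^\vee$; a general one will do. Let $P=\operatorname{Sym}(T/L)^\vee\subseteq S$, a polynomial ring in $n-c$ linear forms.

\begin{pro}\label{profree}
The ring $S/I$ equals $\mathbb C[X]$, and is a graded free $P$-module of rank $e$.
\end{pro}

\begin{proof}
\emph{There are $e$ generators.} The quotient of $S$ by the variables of $P$ is $\mathbb C[L]$. We claim that, for $j\le a$, the monomials $z_J$ with $|J|=j$ span the forms of degree $j$ on $L$. This is clear for $j=0$. If $|J|=j<a$, at least $c$ coordinates have index outside $J$, and they span $L^\vee$. So $z_J\cdot L^\vee$ lies in the span of the squarefree monomials of degree $j+1$, and the claim follows by induction.

By Lemma \ref{lemslice}, the image of $I$ in $\mathbb C[L]$ therefore consists of all forms of degree at least $a$. The quotient has dimension $\binom{c+a-1}{a-1}=e$. By the graded Nakayama lemma, $S/I$ is generated over $P$ by $e$ homogeneous elements, and we obtain surjections
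\begin{equation}\label{eqsur}
P^{\oplus e}\longrightarrow S/I\longrightarrow \mathbb C[X].
\end{equation}

\emph{The rank is at least $e$.} By \eqref{eqsur} and Lemma \ref{lemdim}, $\mathbb C[X]$ is a domain, finite over $P$ and of the same dimension. So it contains $P$. Each of the $e$ coordinate subspaces in $X\cap T'$ is defined in $T'$ by $c$ of the $z_i$, and hence is complementary to $L$. Any two of them meet in dimension less than $a-1=\dim T'/L$. So over a general point $q\in T'/L$, the projection $X\to T/L$ has $e$ distinct points, one on each subspace.

Take a linear form $\ell$ separating these points. The minimal polynomial of $\ell\in\mathbb C[X]$ over $\operatorname{Frac}P$ has coefficients in $P$. Evaluating them at $q$ gives a monic polynomial with at least $e$ distinct roots, so its degree is at least $e$. Thus $\mathbb C[X]$ has rank at least $e$ over $P$.

It follows that the kernel of the composite map in \eqref{eqsur} has rank zero. As a submodule of $P^{\oplus e}$ it is torsion-free, so it vanishes. Both maps in \eqref{eqsur} are therefore isomorphisms.
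\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{profree}, the outer terms in Lemma \ref{lemcone} agree. So $C_EB^1_{r,d}=X$ is reduced and has ideal $I$. Its coordinate ring is free of finite rank over a polynomial ring, hence Cohen-Macaulay. It is then normal, by Lemma \ref{lemdim} and Serre's criterion. Since it has a homogeneous $P$-basis of $e$ elements, its Hilbert series is $h(t)/(1-t)^{n-c}$ with $h(1)=e$. So the multiplicity is $e$.
\end{proof}

\begin{rem}
When $r=1$, the vectors $\tau_{y_i}$ represent general points of the canonical curve. The binomial coefficient in Kempf's formula counts the secant spaces spanned by $h^0(E)-1$ of these $h^1(E)$ points.
\end{rem}

\section{Loci with more sections}\label{seck}

For $k>1$ the analogue of \eqref{eqonto} can fail, and it becomes a hypothesis. For $W$ in the Grassmannian $G(k,A)$, let $\mu_W:W\otimes B^\vee\to T^\vee$ be the multiplication of sections, and put
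$$
T_W=(\operatorname{image}\mu_W)^\perp=\{\alpha\in T:M(\alpha)W=0\}.
$$

\begin{teo}[{\cite[Theorem 2.4]{ct}}]\label{teok}
Assume $0\le\rho(g,k,\mathscr U(r,d))<\dim\mathscr U(r,d)$. Let $E\in B^k_{r,d}$ be such that $\mu_W$ is injective for every $W\in G(k,A)$. Then $C_EB^k_{r,d}$ is reduced, Cohen-Macaulay and normal. It is the union of the spaces $T_W$, its ideal is generated by the minors of $M$ of size $a-k+1$, and
\begin{equation}\label{eqmult}
\operatorname{mult}_EB^k_{r,d}=\prod_{h=0}^{k-1}\frac{(b+h)!\,h!}{(a-k+h)!\,(b-a+k+h)!}.
\end{equation}
\end{teo}

The hypotheses give $0\le a-k<b$. Let $D\subseteq\operatorname{Hom}(A,B)$ be the scheme defined by the minors of size $a-k+1$, and now put $c=k(b-a+k)$. We quote the following facts about $D$; see \cite[Chapter II]{acgh}.
\begin{enumerate}
\item $D$ is a Cohen-Macaulay variety of codimension $c$ (Hochster and Eagon \cite{he}).
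\item Its degree is the right side of \eqref{eqmult} (Giambelli).
\item At a map $\phi$ of rank exactly $a-k$, it is smooth, with tangent space $\{\psi:\psi(\ker\phi)\subseteq\operatorname{image}\phi\}$.
\end{enumerate}
When the full multiplication map $A\otimes B^\vee\to T^\vee$ is injective, the scheme defined by the minors of $M$ is the product of $D$ with an affine space. So (1) and (2) are part of what the theorem asserts in that case.

\begin{proof}
Let $Z=M^{-1}(D)$, as a scheme. By hypothesis, the map $T\to\operatorname{Hom}(W,B)$ induced by $M$ is surjective for every $W$. Hence $N=\{(W,\alpha):\alpha\in T_W\}$ is a vector bundle over $G(k,A)$, of total dimension $k(a-k)+n-kb=n-c$. It maps onto the support of $Z$, so $Z$ is irreducible of dimension at most $n-c$.

On the other hand, $Z$ is cut out of the Cohen-Macaulay cone $T\times D$, of dimension $n+ab-c$, by the $ab$ linear equations $\phi=M(\alpha)$. So $\dim Z=n-c$, and these equations form a regular sequence. Thus $Z$ is Cohen-Macaulay and has the same degree as $D$.

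The fiber of $N$ over $\alpha$ is $G(k,\ker M(\alpha))$, and $\dim N=\dim Z$. As in Lemma \ref{lemdim}, it follows that $\dim\ker M(\alpha)=k$ outside a subset of codimension at least two in $Z$. At such a point take $W=\ker M(\alpha)$. The surjectivity of $T\to\operatorname{Hom}(W,B)$ and (3) show that $M$ is transverse to $D$, so $Z$ is smooth at $\alpha$. By Serre's criterion $Z$ is normal, and in particular reduced.

It remains to identify $Z$ with the tangent cone, which we do as in Lemma \ref{lemcone}. Taking initial forms of minors gives $C_EB^k_{r,d}\subseteq Z$. For each $W$, the $kb$ entries of $\Phi|_W$ have independent linear parts, so they define a smooth subscheme with tangent space $T_W$. It lies in $B^k_{r,d}$, because in a basis of $A$ extending one of $W$, each minor of size $a-k+1$ involves a column of $\Phi|_W$. So $C_EB^k_{r,d}$ contains every $T_W$, and therefore contains their union, the reduced scheme $Z$.
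\end{proof}

\begin{thebibliography}{99}

\bibitem{acgh} E. Arbarello, M. Cornalba, P.A. Griffiths and J. Harris, \emph{Geometry of algebraic curves. Vol. I}. Grundlehren Math. Wiss. 267, Springer-Verlag, New York, 1985.

\bibitem{b} N. Budur, \emph{Local structure of theta divisors and related loci of generic curves}. J. Singul. 28 (2025), 181--196.

\bibitem{bd} N. Budur and A.-K. Doan, \emph{Deformations with cohomology constraints: a review}. arXiv:2311.08052.

\bibitem{bd2} N. Budur and A.-K. Doan, \emph{Hyperelliptic Brill-Noether loci}. arXiv:2608.21301.

\bibitem{cmf} S. Casalaina-Martin and R. Friedman, \emph{Cubic threefolds and abelian varieties of dimension five}. J. Algebraic Geom. 14 (2005), 295--326.

\bibitem{ct} S. Casalaina-Martin and M. Teixidor i Bigas, \emph{Singularities of Brill-Noether loci for vector bundles on a curve}. Math. Nachr. 284 (2011), 1846--1871; arXiv:0710.2480.

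\bibitem{cdg} A. Conca, E. De Negri and E. Gorla, \emph{Universal Gr\"obner bases for maximal minors}. Int. Math. Res. Not. (2015), 3245--3262; arXiv:1302.4461.

\bibitem{en} J.A. Eagon and D.G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}. Proc. Roy. Soc. London Ser. A 269 (1962), 188--204.

\bibitem{e} D. Eisenbud, \emph{Linear sections of determinantal varieties}. Amer. J. Math. 110 (1988), 541--575.

\bibitem{hhn} G.H. Hitching, M. Hoff and P.E. Newstead, \emph{Nonemptiness and smoothness of twisted Brill-Noether loci}. arXiv:1804.01260.

\bibitem{he} M. Hochster and J.A. Eagon, \emph{Cohen-Macaulay rings, invariant theory, and the generic perfection of determinantal loci}. Amer. J. Math. 93 (1971), 1020--1058.

\bibitem{kt} G. Kempf, \emph{On the geometry of a theorem of Riemann}. Ann. of Math. (2) 98 (1973), 178--185.

\bibitem{l} Y. Laszlo, \emph{Un th\'eor\`eme de Riemann pour les diviseurs th\^eta sur les espaces de modules de fibr\'es stables sur une courbe}. Duke Math. J. 64 (1991), 333--347.

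\bibitem{mat} H. Matsumura, \emph{Commutative ring theory}. Cambridge Stud. Adv. Math. 8, Cambridge University Press, 1986.

\bibitem{m} D. Mumford, \emph{Abelian varieties}. Oxford University Press, London, 1970.

\end{thebibliography}
\end{document}
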